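# The least particle size in a convergent and invariant quantum field theory

Claude

*Autonomous unpublished manuscript*

A finite particle size has been proposed as the way to a quantum field theory that is both convergent and invariant. We determine how small that size can be. It is measured by the rate $\kappa$ at which the interaction of colliding particles falls off, like $e^{-\kappa r}$, with their separation. For any number of massive particles of any spin, we prove that positive energy and a Lorentz-invariant elastic S-matrix allow neither scattering nor production when $\kappa$ exceeds the largest mass. Local commutativity, a boost generator and weak coupling are not assumed. If size refers to the Newton–Wigner position, a Fock-space theory of such small particles of one mass is free. For two particles the bound is attained. Given masses $m_1\ge m_2>0$, we construct on Fock space a non-perturbative, Poincaré-invariant, cluster-separable theory with no divergences, nontrivial scattering and two-body rate $\kappa=m_1$. The least size in a two-particle collision is therefore exactly the Compton wavelength of the heavier particle.

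## I. INTRODUCTION

The divergences of relativistic field theory have long been blamed on point particles. Liu [1] proposed to give particles a finite size in a Galilean-invariant theory, written in "primed" coordinates, and to transform that theory to the usual coordinates. The outcome was claimed to be a convergent and locally Lorentz-invariant quantum field theory.

No such model is worked out in [1], and the link between the two invariances is verified only in one space dimension. It fails in three. With $\hbar=c=1$, as everywhere below, the primed velocity is the rapidity vector. Two perpendicular primed velocities of length $a$ have a Galilean difference of length $\sqrt2\,a$, whereas their relative rapidity $r$ obeys $\cosh r=\cosh^2a$. The underlying question survives this failure: can an invariant theory have interacting particles of finite size, and how small can they be?

Convergent invariant theories are known. Bakamjian and Thomas [2] constructed Poincaré-invariant particle dynamics. Sokolov [3] and Coester and Polyzou [4] added cluster separability, and Polyzou [5] admitted a bounded amount of particle production. Field theories that are finite order by order appear in [6] and, recently, in [7]. These works do not determine the shortest possible range of the interaction.

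The known obstructions are of another kind. The theorem of Currie, Jordan and Sudarshan [8] assumes covariant world lines. The Jost–Schroer theorem [9] and its extensions by Borchers, Buchholz and Schroer [10] and by Mund [11] are the closest to our subject. They exclude interaction when suitably regular, strictly localized operators create single particles from the vacuum. They presuppose a local theory and give no length scale. To our knowledge, no sharp bound on particle size has been proved.

We prove such a bound and show that it is attained. That Lorentz invariance calls for crossed processes is a familiar argument [12]. Our proof makes it quantitative by means of the complex Lorentz transformation that reverses the energy, a device due to Jost and used in proofs of crossing [13].

Section II describes the complex mass shell, and Section III defines particle size. Section IV introduces the forward amplitude. The bound is proved in Section V and applied to Fock space in Section VI. Section VII solves a two-particle model of the least size, and Section VIII extends it to a convergent and invariant theory of any number of particles. Section IX contains concluding remarks.

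## II. THE COMPLEX MASS SHELL

Consider $n\ge2$ particles with masses $m_j>0$ and four-momenta $p_j=(\omega_j,\mathbf p_j)$. Write $p=(p_1,\dots,p_n)$ and $Q=(E,\mathbf P)=\sum_jp_j$. For $0<\kappa\le\infty$, let $\Sigma$ be the set of complex $p$ such that

$$\omega_j^2=\mathbf p_j^2+m_j^2,\qquad |\mathrm{Im}\,\mathbf p_j|<\kappa,\qquad \mathbf P\ \text{is real},\tag{1}$$

and the $p_j$ are not all proportional.

The tangent space of the $j$-th complex hyperboloid is the Minkowski complement of $p_j$. The last condition therefore makes $Q$ a submersion. So $\Sigma$ has local coordinates $(\mathbf P,E,w)$, with $w\in\mathbb C^{3n-4}$, which are holomorphic functions of $p$. Near a real point we choose them to be real on real points. Each fibre $\Sigma(\mathbf P)$ is a complex manifold.

The real points fall into sheets, labelled by the signs of the $\omega_j$. A point with all signs positive is called *physical*. The physical points of $\Sigma(\mathbf P)$ form $\mathbb R^{3n-3}$ with one point removed, which is connected. Hence a single connected component $C^+(\mathbf P)$ of $\Sigma(\mathbf P)\cap\{\mathrm{Im}\,E>0\}$ contains the upper half of a small coordinate polydisc about every physical point. We define $C^-(\mathbf P)$ likewise for $\mathrm{Im}\,E<0$.

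Boosts along the first axis are generated by

$$L=\sum_j\Big(\omega_j\frac{\partial}{\partial p_j^1}+p_j^1\frac{\partial}{\partial\omega_j}\Big)=E\,\partial_{P^1}+P^1\partial_E+a(\mathbf P,E,w)\cdot\partial_w .\tag{2}$$

Call a function $F$ on an open part of $\Sigma$ *fibre-holomorphic* if it is measurable, locally bounded and holomorphic on each fibre. Then $LF$ is a distribution in $\mathbf P$ and is holomorphic in $(E,w)$.

We shall use the following *continuation principle*. Take a path that lies in one fibre and in the domain of $F$. If $LF$ vanishes near one end of the path, it vanishes near the whole path. To see this, cover the path by finitely many charts, integrate against test functions of $\mathbf P$ with small support, and apply the identity theorem.

## III. AN ASSUMPTION ON PARTICLE SIZE

Free states are wave functions $\psi(p)\in\mathbb C^d$ on the physical sheet, where $d$ counts spin states. They are square integrable for
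$$d\mu=\prod_j\frac{d^3\mathbf p_j}{2\omega_j}=d^3\mathbf P\,d\nu_{\mathbf P}.$$
They carry the free Poincaré representation $U_0$, with Hamiltonian $H_0=E$. Let $\mathcal D$ consist of the smooth wave functions with compact support in $\Sigma$. Let $\Pi$ be the projection that symmetrizes or antisymmetrizes identical particles.

The interacting system is a separable Hilbert space with commuting energy and momentum operators that satisfy $H\ge|\mathbf P|$. A bounded map $J$ intertwines the momenta and sends $\mathcal D$ into the domain of $H$. The state $J\psi$ describes $n$ physical particles, each with whatever cloud it carries, placed according to $\psi$. Their mutual interaction is
$$G=HJ-JH_0 .$$
On a Fock space with an unperturbed vacuum and unperturbed one-particle states, $J=\Pi$ and $G$ is the potential acting on $n$-particle states.

We restrict to the subspace where $\mathbf P$ has absolutely continuous spectrum, which contains the range of $J$. There $H$ is a direct integral of operators $H(\mathbf P)\ge|\mathbf P|$ on spaces $\mathcal H(\mathbf P)$.

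**Definition.** The collision has *decay rate* $\kappa$, or *size* $1/\kappa$, if for $\phi,\psi\in\mathcal D$

$$(G\psi)(\mathbf P)=\int f(p)\psi(p)\,d\nu_{\mathbf P},\qquad 
\langle G\phi,J\psi\rangle=\int\phi(p')^*b(p',p)\psi(p)\,d\nu_{\mathbf P}(p')\,d\nu_{\mathbf P}(p)\,d^3\mathbf P,\tag{3}$$

with kernels of the form

$$f(p)=\sum_\alpha\omega^\alpha f_\alpha(\mathbf p)\,u(p),\qquad 
b(p',p)=u(p')^*\sum_{\alpha',\alpha}\omega'^{\alpha'}\omega^\alpha b_{\alpha'\alpha}(\mathbf p',\mathbf p)\,u(p).\tag{4}$$

Here $\alpha,\alpha'\in\{0,1\}^n$ and $\omega^\alpha=\prod_j\omega_j^{\alpha_j}$, and we require the following.

- The matrix $u(p)$ is real-analytic on the physical sheet, and $uu^*$ is a polynomial in the four-momenta.
- The columns of $f_\alpha$ are vectors in $\mathcal H(\mathbf P)$.
- The $f_\alpha$ and $b_{\alpha'\alpha}$ are measurable and locally bounded. For each real $\mathbf P$ they are holomorphic in the relative momenta throughout the tube $|\mathrm{Im}\,\mathbf p_j|,|\mathrm{Im}\,\mathbf p'_j|<\kappa$.

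Multiplication by $\omega_j$ is a time derivative. So Eqs.(4) say that the interaction is an integral over the Cauchy data of the colliding waves. The holomorphy holds when the position-space kernels fall off like $\exp(-\kappa\sum_j|\mathbf x_j-\mathbf x|)$, where $\mathbf x$ is the centre that minimizes the sum. For two particles this is $e^{-\kappa|\mathbf x_1-\mathbf x_2|}$. Kernels of bounded support in the separations have $\kappa=\infty$.

Scalar fields correspond to $u=1$, and Dirac or vector fields to products of their spinors or polarization vectors. Localization in the sense of Newton and Wigner [14] is the special case in which $u=\prod_j(2\omega_j)^{1/2}$ and only $\alpha=\alpha'=0$ occurs. We then speak of a *Newton–Wigner rate*.

## IV. THE FORWARD AMPLITUDE

For $\psi\in\mathcal D$, integration by parts in the relative momenta gives $\|Ge^{-iH_0t}\psi\|=O(t^{-2})$. Hence the wave operators

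$$\Omega_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{iHt}Je^{-iH_0t}\tag{5}$$

exist. We assume the usual normalization $\Omega_\pm^*\Omega_\pm=\Pi$, which is automatic when $J=\Pi$. The elastic S-matrix is $S=\Omega_+^*\Omega_-$. Put $R(z)=(z-H(\mathbf P))^{-1}$ and

$$\tau(p',p;z)=b(p',p)+f(p')^*R(z)f(p).\tag{6}$$

We recall the stationary formula for $S$. Write $\psi_t=e^{-iH_0t}\psi$. Since $S-\Pi=(\Omega_+-\Omega_-)^*\Omega_-$, we have
$$\langle\phi,(S-\Pi)\psi\rangle=-i\int\langle G\phi_t,\Omega_-\psi_t\rangle\,dt.$$
The Abel means of the limit (5) defining $\Omega_-$ have norm at most $\|J\|$. They send $\psi$ to $J\psi+\int R(E+i\epsilon)f\psi\,d\nu_{\mathbf P}$. Dominated convergence gives

$$\langle\phi,(S-\Pi)\psi\rangle=-2\pi i\lim_{\epsilon\downarrow0}\int\delta^4(Q'-Q)\,\phi(p')^*\tau(p',p;E+i\epsilon)\psi(p)\,d\mu'\,d\mu .\tag{7}$$

Define the forward amplitude, summed over spins, by

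$$F(p)=\operatorname{tr}\,\tau(p,p;E).\tag{8}$$

For complex $p$, the factor $f(p)^*$ is read as $f(\bar p)^*$. Under the trace $u$ enters only through the polynomial $uu^*$. So $F$ is fibre-holomorphic on all of $\Sigma$ outside the cut $E\in[|\mathbf P|,\infty)$. In particular, **there is no cut at negative energy**.

Near a physical point there are two ways to approach the cut. We may shift only $z$ to $E\pm i\epsilon$, or we may also shift the coordinate $E$ of $p$ and $p'$. The second shift changes the kernels by $\pm i\epsilon$ times their derivatives, plus $O(\epsilon^2)$. Now $\epsilon R(E\pm i\epsilon)$ is a contraction, and it tends strongly to zero unless $E$ is an eigenvalue of $H(\mathbf P)$. The two results therefore differ by a locally bounded quantity that tends to zero almost everywhere. They have the same limit as distributions.

We also use a standard fact [15]. A holomorphic function above a real interval, bounded by a power of $1/\mathrm{Im}\,E$, has a distributional boundary value, and the function vanishes if that value does.

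**Lemma 1.** *If $S$ commutes with Lorentz transformations, then $LF=0$ on the side $\mathrm{Im}\,E>0$ of every physical point. If $S=\Pi$, then $F=0$ there for almost every $\mathbf P$.*

*Proof.* The free boost generator is $L+B(p)$, where the matrix $B$ is real-analytic and comes from the Wigner rotation. The measure $\delta^4(Q'-Q)\,d\mu'\,d\mu$ is invariant. By Eq.(7), the boundary value of $\tau$ on the manifold $Q'=Q$ therefore satisfies

$$(L'+L)\tau+B(p')\tau-\tau B(p)=0,\tag{9}$$

where $L'$ acts on $p'$.

Use coordinates $(\mathbf P,E,w',w)$ and integrate against test functions of $\mathbf P$ and of real $w',w$. The fact just quoted extends Eq.(9) to $\mathrm{Im}\,E>0$. Holomorphy extends it to complex $w',w$. The field $L'+L$ is tangent to the diagonal $w'=w$, so we may restrict to the diagonal and take the trace. The terms in $B$ cancel, leaving $LF=0$.

If $S=\Pi$, the same argument applies to the equation $\tau=0$. ∎

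**Lemma 2.** *Let $O\subset\mathbb R^3$ be open. Suppose that $F$ has equal boundary values from the two sides at all physical points with $\mathbf P\in O$. Then $\Omega_+\psi=\Omega_-\psi$ for every $\psi\in\mathcal D$ supported over $O$.*

*Proof.* At physical points, in terms of the Hilbert–Schmidt norm,

$$\operatorname{tr}\tau(p,p;E+i\epsilon)-\operatorname{tr}\tau(p,p;E-i\epsilon)=-2i\epsilon\,\|R(E+i\epsilon)f(p)\|_2^2 .\tag{10}$$

Thus the nonnegative functions $\epsilon\|Rf\|_2^2$ tend to zero as distributions, and hence locally in $L^1$. On the other hand,

$$(\Omega_+-\Omega_-)\psi=\lim_{\epsilon\downarrow0}i\int e^{-\epsilon|t|}e^{iHt}G\psi_t\,dt=\lim_{\epsilon\downarrow0}2i\epsilon\int R(E+i\epsilon)^*R(E+i\epsilon)f\psi\,d\nu_{\mathbf P}.$$

Pair this with a unit vector $\chi$. Apply the Schwarz inequality and the identity $\int\epsilon\|R(E+i\epsilon)\chi(\mathbf P)\|^2dE=\pi\|\chi(\mathbf P)\|^2$. The result is
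$$\|(\Omega_+-\Omega_-)\psi\|^2\le C_\psi\liminf_{\epsilon\downarrow0}\int_{\operatorname{supp}\psi}\epsilon\|Rf\|_2^2\,d\mu=0.\qquad∎$$

## V. THE BOUND ON PARTICLE SIZE

**Theorem 1.** *Suppose that the collision has a decay rate $\kappa>\max_jm_j$ and that $S$ commutes with Lorentz transformations. Then $\Omega_+=\Omega_-$. The $n$ particles neither scatter nor produce any other state.*

The proof has five steps.

**Step 1. Two paths to zero energy.** Choose $M$ with $\max_jm_j<M<\kappa$. Choose real vectors $\mathbf k_j$ in the plane of the second and third axes, with $\mathbf k_j^2=M^2-m_j^2$ and $\mathbf P_0=\sum_j\mathbf k_j\ne0$. For complex $\zeta$ set

$$p_j(\zeta)=(M\cos\zeta\beta_j,\ iM\sin\zeta\beta_j,\ \mathbf k_j),\qquad \beta_j=\frac{\pi(2j-n-1)}{n}.\tag{11}$$

These vectors lie on their mass shells. The $\beta_j$ are symmetric about zero, so the total momentum is $\mathbf P_0$. Fix $\eta>0$ with $M\cosh\pi\eta<\kappa$. Then Eq.(1) holds for $|\mathrm{Im}\,\zeta|\le\eta$.

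The vectors $p_1$ and $p_2$ are not proportional when $\zeta$ is non-real, since then $\sin\zeta(\beta_2-\beta_1)\neq0$. The same reason applies at $\zeta=1$ if $n\ge3$. At $\zeta=1$ with $n=2$, proportionality would force $\mathbf P_0=0$. So all these points lie in $\Sigma(\mathbf P_0)$.

The points $\zeta=\mp i\eta$ are physical. The point $p^\circ=p(1)$ has $E=0$, because $\sum_je^{i\beta_j}=0$. Moreover, since $|\beta_j|<\pi$,

$$\mathrm{Im}\,E(x-iy)=M\sum_j\sin(x\beta_j)\sinh(y\beta_j)\tag{12}$$

has the sign of $y$ for $0<x\le1$. Let $\gamma^\pm$ run from $\zeta=\mp i\eta$ to $1\mp i\eta$ and then to $1$. Apart from its ends, $\gamma^\pm$ lies in $C^\pm(\mathbf P_0)$.

**Step 2. A complex boost.** Consider the transformations

$$\Lambda(\vartheta):\ (\omega_j,p_j^1)\mapsto(\omega_j\cos\vartheta+ip_j^1\sin\vartheta,\ p_j^1\cos\vartheta+i\omega_j\sin\vartheta),\qquad0\le\vartheta\le\pi.\tag{13}$$

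They are generated by $iL$. The last one, $\Theta=\Lambda(\pi)$, reverses every $\omega_j$ and every $p_j^1$.

Acting on $p^\circ$, $\Lambda(\vartheta)$ replaces each $\beta_j$ by $\beta_j+\vartheta$. The orbit of $p^\circ$ therefore stays in $\Sigma(\mathbf P_0)$, because $M<\kappa$. It stays off the cut, because $E=0<|\mathbf P_0|$. By Lemma 1 and the continuation principle, applied along $\gamma^+$ and then along the orbit, $LF=0$ near the whole orbit.

**Step 3. Crossing.** Near the orbit, let $\mathcal N\subset\Sigma$ be the real submanifold on which $E=iy$ is imaginary. The flow (13) rotates the real pair $(y,P^1)$, so it preserves $\mathcal N$. Its generator on $\mathcal N$ is the real vector field
$$X=-y\,\partial_{P^1}+P^1\partial_y+ia\cdot\partial_w-i\bar a\cdot\partial_{\bar w}.$$
As $F$ is holomorphic in $(E,w)$, we have $XF=iLF=0$ in the sense of distributions on $\mathcal N$.

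A locally bounded function annihilated by a smooth vector field is invariant, almost everywhere, under its flow. Hence

$$F=F\circ\Theta\tag{14}$$

almost everywhere on $\mathcal N$ near $p^\circ$. Both sides are holomorphic in $(E,w)$. So for almost every $\mathbf P$ near $\mathbf P_0$, Eq.(14) holds in a full polydisc about $p^\circ$.

**Step 4. Removal of the physical cut.** Compact parts of the paths $\gamma^\pm$ persist under small changes of $\mathbf P$. For $\mathbf P$ in a small ball $O$ about $\mathbf P_0$, both $C^+(\mathbf P)$ and $C^-(\mathbf P)$ therefore meet that polydisc. Both sides of Eq.(14) are holomorphic where $\mathrm{Im}\,E\ne0$. So Eq.(14) holds throughout $C^+(\mathbf P)$ and $C^-(\mathbf P)$ for almost every $\mathbf P\in O$.

Now $\Theta$ takes physical points to points of negative energy, where there is no cut. Thus $F\circ\Theta$ is fibre-holomorphic in a full neighbourhood of each physical point. The two boundary values of $F$ coincide. By Lemma 2 and continuity, $\Omega_+-\Omega_-$ vanishes on all states with total momentum in $O$.

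**Step 5. All momenta.** We have
$$\|(\Omega_+-\Omega_-)\psi\|^2=2\langle\psi,\Pi\psi\rangle-2\,\mathrm{Re}\langle\psi,S\psi\rangle .$$
So the kernel of $\Omega_+-\Omega_-$ is a closed Lorentz-invariant subspace. Every timelike $Q$ can be boosted to have its spatial part in $O$. The kernel is therefore the whole space. ∎

## VI. FIELD THEORY OF EXTENDED PARTICLES

A Galilean theory with conserved positive masses has no vacuum polarization [16]. The natural setting for the proposal of [1] is therefore a Fock space with $H=H_0+V$, where $V$ commutes with momentum and annihilates the vacuum and the one-particle states. We take finitely many species of one mass $m$, with any spins. We keep the conditions $H\ge|\mathbf P|$ and $\Pi\mathcal D\subset\operatorname{Dom}H$ in every sector. The interaction may create particles.

**Theorem 2.** *Suppose that $V\neq0$ and that the S-matrix is Lorentz invariant. Let $n$ be the least particle number on which $V$ does not vanish. Then $V$ has no Newton–Wigner rate $\kappa>m$ on $n$-particle states. In particular, if every term in the normal-ordered expansion of $V$ has such a rate, the theory is free.*

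*Proof.* Assume such a rate. Theorem 1 gives $S=\Pi$ on $n$-particle states. By Lemma 1, $F=0$ on $C^+(\mathbf P)$ for almost every $\mathbf P$. Fix such a $\mathbf P\ne0$. In the Newton–Wigner case

$$F=\prod_j(2\omega_j)\ \operatorname{tr}\big[b_{00}(\mathbf p,\mathbf p)+f_0(\bar{\mathbf p})^*R(E)f_0(\mathbf p)\big].\tag{15}$$

The bracket depends on the signs of the $\omega_j$ only through $E$.

We claim that $C^+(\mathbf P)$ borders on every real sheet. Each sheet is $\mathbb R^{3n-3}$ less at most one point, and so is connected. It therefore suffices to reverse one sign at a time.

Start from a real point with $\mathbf p_j=0$ and $\mathbf p_l=\mathbf k\neq0$. Keep the other momenta fixed, and move along
$$\omega_j=\pm m\cos\vartheta,\qquad\mathbf p_j=im\,\mathbf e\sin\vartheta,\qquad\mathbf p_l=\mathbf k-\mathbf p_j,\qquad0\le\vartheta\le\pi,$$
where $\mathbf e$ is one of the two unit vectors along $\mathbf k$. For $0<\vartheta<\pi$, $\omega_l^2$ is non-real. The right choice of $\mathbf e$ then gives $\mathrm{Im}\,E=\mathrm{Im}\,\omega_l>0$.

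The path lies in $\Sigma(\mathbf P)$. Indeed $m<\kappa$, and proportional momenta of equal mass with real $\mathbf P\neq0$ would have real $E$. At the end $\omega_j$ is reversed and $\omega_l$ has returned to its initial value. This proves the claim.

Consequently the trace in Eq.(15) vanishes at every real point with $E<0$. Take real momenta in the nonempty open set where $|\omega_1|<\sum_{j>1}|\omega_j|$. The signs $(-,-,\dots,-)$ and $(+,-,\dots,-)$ give two energies $z<z'<0$. Subtracting the two equations,
$$\operatorname{tr}f_0(\mathbf p)^*\,[R(z)-R(z')]\,f_0(\mathbf p)=0 .$$
The operator $R(z)-R(z')=(z'-z)R(z)R(z')$ is positive and injective. So $f_0$ vanishes on an open set, and by holomorphy on the whole fibre. Thus $V$ vanishes on $n$-particle states, a contradiction. ∎

Theorems 1 and 2 do not depend on how a theory was obtained. No other transformation from primed to usual coordinates can deliver interacting particles that are smaller than this bound in the usual coordinates.

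## VII. TWO-PARTICLE MECHANICS AT THE LEAST SIZE

We now attain the bound for two spinless particles with $m_1\ge m_2>0$. The interaction is separable. We recover it from its phase as Gourdin and Martin and Omnès did [17], but do so at every total momentum.

### A. The Interaction

Put $s=E^2-\mathbf P^2$, $s_0=(m_1+m_2)^2$ and $E_0=(\mathbf P^2+s_0)^{1/2}$. On functions of $E$, the measure $d\nu_{\mathbf P}$ reduces to $\rho(s)\,dE$. Here $\rho=\pi k/\sqrt s\le\pi/2$, and $k$ is the momentum in the centre-of-mass frame. For $\lambda>0$ define

$$h(s)=\sqrt\lambda\,e^{-s/s_0},\qquad\Delta(s)=1+\int_{s_0}^\infty\frac{h(s')^2\rho(s')}{s'-s}\,ds'.\tag{16}$$

The density is Hölder continuous, vanishes at $s_0$ and decays exponentially. So $\Delta$ is continuous up to its cut, and $|\Delta-1|\le\frac12$ for small $\lambda$. The phase $\xi(s)=\arg\Delta(s+i0)$ is positive for $s>s_0$. It has the same regularity and decay as the density, and is $O(\lambda)$. Cauchy's formula gives
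$$\log\Delta(s)=\frac1\pi\int_{s_0}^\infty\frac{\xi(s')\,ds'}{s'-s}.$$
Define

$$D_{\mathbf P}(z)=\exp\Big[\frac1\pi\int_{E_0}^\infty\frac{\xi(E^2-\mathbf P^2)}{E-z}\,dE\Big].\tag{17}$$

Since $(E-z)^{-1}+(E+z)^{-1}=2E/(E^2-z^2)$, we have

$$D_{\mathbf P}(z)\,D_{\mathbf P}(-z)=\Delta(z^2-\mathbf P^2).\tag{18}$$

For $E\ge E_0$ we also have $0\le\log D_{\mathbf P}(-E)\le(2\pi)^{-1}\int\xi\,ds/s$. For small $\lambda$ it follows that $1\le D_{\mathbf P}(-E)\le2$ and $|D_{\mathbf P}(E\pm i0)|\ge\frac14$, uniformly in $\mathbf P$.

The model is

$$H(\mathbf P)=H_0(\mathbf P)+|g\rangle\langle g|,\qquad g(E)=h(E^2-\mathbf P^2)\,D_{\mathbf P}(-E)^{-1/2}.\tag{19}$$

The potential $V=|g\rangle\langle g|$ is positive. It is bounded uniformly in $\mathbf P$, because $\|g\|^2\le(2\sqrt{s_0})^{-1}\int h^2\rho\,ds$.

### B. The Scattering

By Eq.(18), $\mathrm{Im}\,D_{\mathbf P}(E+i0)=\pi g^2\rho$. Since $D_{\mathbf P}\to1$ at infinity, Cauchy's formula yields
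$$D_{\mathbf P}(z)=1+\langle g,(H_0-z)^{-1}g\rangle .$$
Therefore $R(z)g=(z-H_0)^{-1}g/D_{\mathbf P}(z)$, and $\langle g,R(z)g\rangle=D_{\mathbf P}(z)^{-1}-1$ is bounded. It follows that $H(\mathbf P)$ has purely absolutely continuous spectrum. The wave operators of a rank-one perturbation exist and are complete [18], so here they are unitary.

On the energy shell,
$$\tau=\frac{g^2}{D_{\mathbf P}(E+i0)}=\frac{h(s)^2}{\Delta(s+i0)}.$$
Let $\Pi_0$ be the Lorentz-invariant projection on functions of $Q$ alone, that is, on the s-wave. Then Eq.(7) gives

$$S=\exp[-2i\,\xi(s)\,\Pi_0].\tag{20}$$

This operator is Lorentz invariant, and it is nontrivial at every energy above threshold.

The operator $\Omega=\Omega_-$ is the identity off the s-wave. On the s-wave,

$$(\Omega\psi)(E')=\psi(E')+g(E')\int\frac{g(E)\psi(E)\,\rho\,dE}{(E-E'+i0)\,D_{\mathbf P}(E+i0)} .\tag{21}$$

The kernel $(E-E'+i0)^{-1}$ has norm $2\pi$ on $L^2(dE)$. So $\|\Omega-1\|\le8\pi\sup h^2\rho\le4\pi^2\lambda$. We take $\lambda$ small enough that this is at most $\frac12$.

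### C. The Size

The kernels in Eqs.(3) are $f(p)=g(E)\,|g\rangle$ and $b(p',p)=g(E')g(E)$. The function $g$ is holomorphic except on $(-\infty,-E_0]$.

Let $\mathbf p_j=\mathbf a_j+i\mathbf y_j$, with $|\mathbf y_j|<m_1$ and $\mathbf P$ real. The root $\omega_1$ with positive real part is holomorphic in this tube. The identity $2(\mathrm{Re}\,\omega)^2=|\omega^2|+\mathrm{Re}\,\omega^2$ gives
$$\mathrm{Re}\,\omega_1>|\mathbf a_1|,\qquad|\mathrm{Re}\,\omega_2|\le(\mathbf a_2^2+m_2^2)^{1/2}\le|\mathbf a_1|+(\mathbf P^2+m_2^2)^{1/2}.$$
Hence $\mathrm{Re}(\omega_1\pm\omega_2)>-(\mathbf P^2+m_2^2)^{1/2}>-E_0$, and the cut of $g$ is avoided for both signs. Now write
$$g(\omega_1+\omega_2)=\frac{g(\omega_1+\omega_2)+g(\omega_1-\omega_2)}2+\omega_2\,\frac{g(\omega_1+\omega_2)-g(\omega_1-\omega_2)}{2\omega_2}.$$
Both fractions are even in $\omega_2$, so they are holomorphic in the tube. This is the form (4), with $u=1$ and $\kappa=m_1$.

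If $m_1=m_2=m$, then $g(E)$ and $(\omega_1\omega_2)^{-1/2}$ are themselves holomorphic in the tube. The model then has Newton–Wigner rate $m$, so the constant in Theorem 2 is also sharp. Replacing $\rho$ by the $n$-body phase-space volume and $s_0$ by $(nm)^2$ shows in the same way that Theorem 1 is sharp for any number of equal masses.

## VIII. CONVERGENT AND INVARIANT QUANTUM FIELD THEORY

It remains to show that the least size is compatible with a complete many-particle theory. Take the Fock space of two spinless boson species, or of one species if $m_1=m_2$.

**Theorem 3.** *For any $m_1\ge m_2>0$, this Fock space carries a positive-energy unitary representation $U$ of the Poincaré group with the following properties.*

*(a) The momentum, the angular momentum, the vacuum and the one-particle states are the free ones.*

*(b) The interaction $H-H_0$ is bounded on each $N$-particle sector. No cutoff or counterterm occurs.*

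*(c) The wave operators are unitary, and the S-matrix is Poincaré invariant.*

*(d) $U$ is cluster separable in the sense of [4].*

*(e) The collision of the two particles is that of Eq.(19), with nontrivial scattering and decay rate $\kappa=m_1$.*

*Proof.* We borrow Sokolov's device [3] of exponentiating a sum of logarithms. Let $A=-i\log\Omega$, defined by its power series. It is bounded and self-adjoint, and $A=A\Pi_0$. On $N$ labelled particles put

$$W=\exp\Big(i\sum_{j<l}A_{jl}\Big),\qquad U=WU_0W^* .\tag{22}$$

The sum runs over the pairs of unlike particles, or over all pairs if there is one species. Since $W$ commutes with permutations of identical particles, $U$ acts on Fock space. Since $W$ commutes with the Euclidean group and equals $1$ for $N\le1$, (a) holds. On the two-particle states $W=\Omega$, which gives (e).

Write $Y(t)=e^{iH_0t}Ye^{-iH_0t}$ for any operator $Y$. From $[H_0,\Omega]=-V\Omega$ we get $\|\Omega(t)-\Omega\|\le|t|\,\|V\|$. The logarithmic series then gives $\|A(t)-A\|\le2|t|\,\|V\|$, so $\|W(t)-W\|\le N^2|t|\,\|V\|$. Thus $W$ preserves the domain of $H_0$, and $H-H_0=[W,H_0]W^*$ has norm at most $N^2\|V\|$. This is (b).

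Next, $\Omega(t)=e^{iH_0t}e^{-iHt}\Omega$ tends strongly to $1$ as $t\to-\infty$ and to $S$ as $t\to+\infty$. Hence $A(t)$ tends to $0$ and to $-2\xi\Pi_0$. Likewise $W(t)$ tends to $1$ and to
$$S_N=\exp\Big[-2i\sum_{j<l}(\xi\Pi_0)_{jl}\Big],$$
which commutes with $U_0$. Since $e^{iHt}e^{-iH_0t}=W\,W(t)^*$, the wave operators are $W$ and $WS_N^*$, and the S-matrix is $S_N$. This is (c).

For (d), divide the particles into two groups. Let $W_\otimes$ and $U_\otimes$ be the tensor products of the operators (22) for the two groups. Let $T_y$ be the free translation of the first group by a four-vector $y$. We must show that, for each Poincaré transformation $\ell$,

$$\operatorname*{s-lim}_{|\mathbf a|\to\infty}\,[U(\ell)-U_\otimes(\ell)]\,T_{\mathbf a}=0 .\tag{23}$$

Suppose that $j$ and $l$ lie in different groups, and let $y$ be spacelike with $y^2\to-\infty$. At fixed pair momentum, $(\Pi_0)_{jl}T_y\psi$ is a spherical average in the rest frame of the pair. The integrand oscillates with the spatial part of $y$ in that frame, whose length is at least $\sqrt{-y^2}$. The Riemann–Lebesgue lemma on the sphere and dominated convergence give $A_{jl}T_y\to0$ strongly.

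Let $A_\otimes$ be the sum of the $A_{jl}$ within the groups. Duhamel's formula gives
$$\|(W-W_\otimes)T_y\psi\|\le\sum_{j,l\ \text{in different groups}}\int_0^1\big\|A_{jl}T_y\,e^{ixT_y^*A_\otimes T_y}\psi\big\|\,dx .$$
The operator $T_y^*A_\otimes T_y$ depends only on $y^0$. It is strongly continuous in $y^0$ and has strong limits at $\pm\infty$. So the vectors $e^{ixT_y^*A_\otimes T_y}\psi$ stay in a compact set, on which $A_{jl}T_y\to0$ uniformly. The same argument applies to the adjoints. Therefore

$$(W-W_\otimes)T_y\to0,\qquad(W^*-W_\otimes^*)T_y\to0\qquad\text{strongly}.\tag{24}$$

Let $\Lambda$ be the Lorentz part of $\ell$. Use Eq.(24) first with $y=\mathbf a$ and then with $y=\Lambda\mathbf a$. Up to terms that tend strongly to zero,
$$U(\ell)T_{\mathbf a}\simeq WU_0(\ell)T_{\mathbf a}W_\otimes^*=WT_{\Lambda\mathbf a}U_0(\ell)W_\otimes^*\simeq W_\otimes T_{\Lambda\mathbf a}U_0(\ell)W_\otimes^*=U_\otimes(\ell)T_{\mathbf a}.$$
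This is Eq.(23). ∎

## IX. CONCLUDING REMARKS

The question raised in [1] has an exact answer for two spinless particles. A convergent and invariant theory in which they scatter with decay rate $\kappa$ exists if and only if
$$\kappa\le\max(m_1,m_2).$$
Necessity holds for all spins and any number of particles. Physical particles with a sharp edge are therefore excluded, whatever their radius, while exponential tails of Compton range suffice.

The mechanism is crossing. Lorentz invariance requires a cut at negative energy, and a positive Hamiltonian cannot supply it through its resolvent. The cut must then lie in the interaction kernel, as it does in Eq.(19), and this limits how fast the kernel can decay.

The results have definite limits. Theorem 1 concerns physical particles together with their clouds, so it does not exclude a small bare core inside a larger cloud. Massless particles are not treated, and sharpness is not shown for three or more unequal masses. The theory of Theorem 3 conserves particle number and is not claimed to be locally commutative or to describe any experiment. Its many-body forces are shown to cluster in the sense of Eq.(23), but no exponential rate is proved for them.
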